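\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{qst}{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Finite groups whose Cayley graphs always embed into $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bounded rank sequence of finite groups embeds into $L_1$ with bounded distortion for every choice of bounded size generating sets if and only if the groups have abelian subgroups of bounded index. This determines the Always-$L_1$ class in Naor's trichotomy. It also gives, unconditionally, the equivalence of the first and last conditions in his finite version of the Cornulier--Tessera--Valette conjecture. The main step is a converse to Assouad's embedding theorem: unless the groups have nilpotent subgroups of bounded index and class, one can choose $21$ elements in each so that no bounded size generating sets containing them allow uniformly quasisymmetric embeddings into Hilbert space.
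\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Throughout, $\{G_n\}_n$ is a sequence of finite groups of \textbf{bounded rank}, meaning that the minimal number $\rank(G_n)$ of generators is bounded. Generating sets $S_n\subset G_n$ are called \textbf{bounded} if $\sup_n|S_n|<\infty$. We write $d_S$ for the word metric of $S$, and $c_p$ for the least bi-Lipschitz distortion of an embedding into $L_p$. Following Naor (see Kravaris \cite{Kr}), the sequence is
\begin{itemize}
\item \textbf{Always-$L_1$} if $\sup_n c_1(G_n,d_{S_n})<\infty$ for all bounded generating sets;
\item \textbf{Never-$L_1$} if $\sup_n c_1(G_n,d_{S_n})=\infty$ for all bounded generating sets;
\item \textbf{Mixed-$L_1$} otherwise.
\end{itemize}

\begin{qst}[{Naor, \cite[Question 1]{Kr}}]\label{Q}
Which structural properties of the groups decide among these three behaviors?
\end{qst}

Each class is known to be nonempty. Naor proved that sequences with abelian subgroups of bounded index are Always-$L_1$ \cite[Section 7]{Kr}. Groups that are expanders for all generating sets are Never-$L_1$. The main theorem of \cite{Kr}, combined with Kassabov's expanders \cite{Ka}, says that the symmetric groups are Mixed-$L_1$.

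\textbf{We show that Naor's examples are the only Always-$L_1$ sequences.} Call $\{G_n\}_n$ \textbf{uniformly virtually abelian} if the groups have abelian subgroups of bounded index. Call it \textbf{uniformly virtually nilpotent} if they have nilpotent subgroups of bounded index and bounded class.

\begin{theo}[Always-$L_1$ means virtually abelian]\label{Main}
A bounded rank sequence of finite groups is Always-$L_1$ if and only if it is uniformly virtually abelian.

If it is not, then there are sets $T_n\subset G_n$ with $|T_n|\le 21$ such that
$$\sup_n c_1(G_n,d_{S_n})=\infty$$
for all bounded generating sets $S_n\supset T_n$.
\end{theo}

We have made no attempt to minimize the number $21$. Expanding generating sets cannot account for Theorem \ref{Main}, since large solvable groups of bounded derived length have none of bounded size \cite{LW}. We use a different obstruction, which rules out much more than embeddings into $L_1$, and which is absent exactly in the virtually nilpotent case.

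\begin{theo}[A converse to Assouad's theorem]\label{Converse}
For a bounded rank sequence of finite groups, the following are equivalent.
\begin{enumerate}
\item The sequence is uniformly virtually nilpotent.
\item For all bounded generating sets, the spaces $(G_n,d_{S_n})$ are uniformly doubling.
\item For all bounded generating sets and all $0<\theta<1$, we have $\sup_n c_2(G_n,d_{S_n}^{\,\theta})<\infty$.
\item For all bounded generating sets, we have $\sup_n c_2(G_n,\sqrt{d_{S_n}})<\infty$.
\item For all bounded generating sets, there is a modulus $\eta$ such that every $(G_n,d_{S_n})$ has an $\eta$-quasisymmetric embedding into Hilbert space.
\end{enumerate}
If \textup{(1)} fails, then there are sets $T_n\subset G_n$ with $|T_n|\le 21$ such that the conclusion of \textup{(5)} fails for all bounded generating sets $S_n\supset T_n$.
\end{theo}

Condition (4) says that the word metrics are comparable to kernels of negative type. Thus, when all generating sets are considered, the difference between negative type and $L_1$ is exactly the difference between nilpotent and abelian. The proofs rely on the classification of finite simple groups and on Zelmanov's solution of the restricted Burnside problem.

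\begin{coro}[Consequences for the trichotomy]\label{Tri}
Suppose that $\{G_n\}_n$ is not uniformly virtually abelian. If it is uniformly virtually nilpotent, then it is Never-$L_1$. If it embeds into $L_1$ with bounded distortion for one choice of bounded generating sets, then it is Mixed-$L_1$.
\end{coro}

This does not answer all of Question \ref{Q}. Outside the virtually nilpotent case, we give no structural criterion separating Never-$L_1$ from Mixed-$L_1$.

Naor singled out the lamplighter groups $\z/2\wr\z/n$ as a test case. Their standard Cayley graphs embed into $L_1$ with bounded distortion \cite{NP}, so they are Mixed-$L_1$. This special case can also be deduced from the recent theorem of Antonelli, Caputo, Cavallucci, Nalon, Naor and Wald \cite{ACCNNW} that $\z/2\wr\z^2$ does not embed into $L_1$, by adding the shift by $\lfloor\sqrt n\rfloor$ as a generator. Our method gives a bound close to the largest one allowed by Bourgain's embedding theorem \cite{Bo}, which is $O(n)$.

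\begin{prop}[Lamplighters with almost maximal distortion]\label{Lamp}
For all $k,n\ge 1$, the group $G=\z/2\wr\z/n$ has a generating set $S$ with $|S|\le k+4$ and $c_1(G,d_S)\gtrsim_k n^{1-1/k}$.
\end{prop}

\subsection{Background}

For a metric space $(X,d)$, the \textbf{distortion} $c_p(X,d)$ is the infimum of those $D$ for which some $\Phi:X\to L_p$ satisfies $d(u,v)\le\|\Phi(u)-\Phi(v)\|_p\le Dd(u,v)$ for all $u,v$. A family of metric spaces is \textbf{uniformly doubling} if every ball in each of them is covered by a bounded number of balls of half the radius.

A \textbf{modulus} is an increasing homeomorphism $\eta$ of $[0,\infty)$. An injective map $\Phi$ from $X$ to a normed space is \textbf{$\eta$-quasisymmetric} if
$$\|\Phi(u)-\Phi(v)\|\le\eta\Big(\frac{d(u,v)}{d(u,v')}\Big)\|\Phi(u)-\Phi(v')\|\qquad\text{whenever }v'\ne u.$$
An embedding of $(X,d^\theta)$ with distortion $D$ is quasisymmetric on $(X,d)$, with $\eta(s)=Ds^\theta$. The square root of the $L_1$ metric embeds isometrically into Hilbert space \cite{Sc}, so
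\begin{equation}\label{Sch}
c_2(X,\sqrt d)\le\sqrt{c_1(X,d)}.
\end{equation}

\textbf{Notation:} $|g|_S$ is the length of $g$ as a word in $S\cup S^{-1}$, and $d_S(g,h)=|g^{-1}h|_S$. The right-invariant convention gives an isometric space. For $\beta\in\real/\z$, the distance to $0$ is $\|\beta\|$. We write $a\lesssim b$ if $a$ is at most a universal constant times $b$; a subscript indicates a parameter on which the constant may depend. A $p'$-element is an element of order prime to $p$.

\subsection{The Euclidean counterpart}

Cornulier, Tessera and Valette \cite{CTV} conjectured that the only finitely generated groups with a bi-Lipschitz embedding into Hilbert space are the virtually abelian ones. Naor's finite version \cite[Conjecture 2]{Kr} asserts that five conditions on $\{G_n\}_n$ are equivalent. The first asks for bounded Euclidean distortion over all generating sets of each fixed size, and the last is uniform virtual commutativity. In \cite{Kr} the implication from the first to the last is obtained assuming the conjecture of \cite{CTV}. We remove that assumption.

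\begin{coro}[Always-$L_2$]\label{Euclid}
Let $r\ge\sup_n\rank(G_n)+21$. The distortions $c_2(G_n,d_S)$ are bounded over all $n$ and all generating sets $S\subset G_n$ of size $r$ if and only if $\{G_n\}_n$ is uniformly virtually abelian.
\end{coro}

Naor's conjecture also predicts that a single choice of bounded generating sets with bounded Euclidean distortion forces the same conclusion. We do not prove this.

\subsection{Overview of the proofs and paper organization}

There are two difficulties. We know nothing about the elements needed to generate $G_n$, and they may create shortcuts in any subgroup that we construct. Also, a wreath product may appear only as a quotient of a subgroup, and nonembeddability does not lift from quotients.

We handle the first difficulty by \textbf{bounding word lengths from below only by counting}. An element that is spread over $2^M$ values typically has length $\gtrsim M$, for every generating set of bounded size. So it is enough to find a few generators which force such an element to move, in Hilbert space, not much farther than words of length $o(M)$.

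Section \ref{SecCode} constructs these generators from an error-correcting code. The use of codes to generate the base of a semidirect product comes from Alon, Lubotzky and Wigderson \cite{ALW}, and their use against $L_1$ embeddings comes from Khot and Naor \cite{KN}. Our parity checks are the classical orthogonal checks of threshold decoding \cite{Ma,RB}. We add scalar multiples of them, so that one code works for lamps of every order.

For the second difficulty, Section \ref{SecPoincare} proves the resulting Poincar\'e inequality for lamps that commute only modulo a center. Section \ref{SecLamps} shows that this is enough: \textbf{every sequence that is not uniformly virtually nilpotent contains arbitrarily many such lamps}.

Section \ref{SecNil} treats virtually nilpotent sequences. There the obstruction is the theorem of Cheeger and Kleiner \cite{CK}, as extended by Eriksson-Bique, Gartland, Le Donne, Naples and Nicolussi-Golo \cite{EGLNN}. The theorems are assembled in Section \ref{SecFinish}, and Proposition \ref{Lamp} is proved in Section \ref{SecLamp}.

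\section{\textbf{A code with values in the circle}}\label{SecCode}

Let $R=\z[x,x^{-1}]$. Fix an odd prime $L$ and put
$$M=2L^2,\qquad K=\max\{4,\lceil M^{1/7}\rceil\}.$$
The set $\Sigma=\{2Lj+(j^2\bmod L):0\le j<L\}\subset[0,M)$ has $L$ elements and is a Sidon set \cite{ET}: the differences $s'-s$, for distinct $s,s'\in\Sigma$, are all different. Define
$$\sigma=\sum_{s\in\Sigma}x^s,\qquad \mathcal F=\{K^i,\;K^i\sigma:0\le i\le 6\},\qquad Y_m=\{x^jf:f\in\mathcal F,\ |j|\le mM\}.$$
Only $Y_2$ and $Y_4$ will be used. For $j\in\z$ and $s\in\Sigma$ let
$$B_{j,s}=\{x^{j-s}\sigma\}\cup\{x^{j+s'-s}:s'\in\Sigma,\ s'\ne s\}.$$
The Sidon property and the identity $x^j=x^{j-s}\sigma-\sum_{s'\neq s}x^{j+s'-s}$ give the following.

\begin{obs}[Orthogonal checks]\label{Checks}
For each $j$, the $L$ sets $B_{j,s}$ are pairwise disjoint. Each has $L$ elements, and $x^j$ is a signed sum of these elements.
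\end{obs}

\begin{lemm}[A nonzero coordinate is detected by many checks]\label{Code}
For every additive homomorphism $\alpha:R\to\real/\z$ and every $0\le j<M$,
$$\min\{1,M\|\alpha(x^j)\|^2\}\le\frac{4K^2}{L}\sum_{y\in Y_2}\|\alpha(y)\|^2.$$
\end{lemm}

\begin{proof}
Call the right-hand side $\delta$. We may assume that $\delta<1$. The sets $\{K^iy:y\in B_{j,s},\ 0\le i\le6\}$, for $s\in\Sigma$, are disjoint subsets of $Y_2$. Hence, for some $s$,
$$\sum_{y\in B_{j,s}}\sum_{i=0}^6\|K^i\alpha(y)\|^2\le\frac{\delta}{4K^2}.$$
In particular, every $\|K^i\alpha(y)\|$ in this sum is less than $1/(2K)$. If $\|\beta\|<1/(2K)$, then $\|K\beta\|=K\|\beta\|$. Therefore $\|K^6\alpha(y)\|=K^6\|\alpha(y)\|$ for all $y\in B_{j,s}$. By Observation \ref{Checks}, Cauchy--Schwarz and $K^7\ge M$,
$$\|\alpha(x^j)\|^2\le L\sum_{y\in B_{j,s}}\|\alpha(y)\|^2\le\frac{L\delta}{4K^{14}}\le\frac{\delta}{M}.$$
\end{proof}

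A \textbf{lazy sign} is a random variable $\epsilon$ equal to $0$ with probability $1/2$ and to each of $\pm1$ with probability $1/4$. It is distributed as the difference of two independent uniform bits, and $\E\exp(2\pi i\epsilon\beta)=\cos^2(\pi\beta)$. Set
$$N=\Big\lceil\frac{K^2|Y_4|}{L}\Big\rceil,\qquad U=\sum_{j=0}^{M-1}\epsilon'_jx^j,\qquad V=\sum_{l=1}^N\epsilon_ly_l.$$
Here the $\epsilon'_j$ and $\epsilon_l$ are lazy signs, the $y_l$ are uniform in $Y_2$, and all are independent. Both $U$ and $V$ are symmetric. Note that $N\lesssim K^2\sqrt M$, which is much smaller than $M$.

\begin{lemm}[A short random sum dominates a long one]\label{Compare}
If $\varphi$ is a positive definite function on the additive group $R$ with $\varphi(0)=1$, then
$$1-\E\varphi(U)\le 20\,\big(1-\E\varphi(V)\big).$$
\end{lemm}

\begin{proof}
By Bochner's theorem we may assume that $\varphi=\exp(2\pi i\alpha)$ is a character. Put
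$$\mu=\min\Big\{1,\;M\max_{0\le j<M}\|\alpha(x^j)\|^2\Big\}.$$
We use $2\|\beta\|\le|\sin(\pi\beta)|\le\pi\|\beta\|$. On the one hand,
$$1-\E\varphi(U)=1-\prod_{j=0}^{M-1}\cos^2(\pi\alpha(x^j))\le\min\Big\{1,\sum_{j=0}^{M-1}\sin^2(\pi\alpha(x^j))\Big\}\le\pi^2\mu.$$
On the other hand, $N/|Y_2|\ge K^2/L$, so Lemma \ref{Code} gives
$$\E\varphi(V)=\Big(1-\frac1{|Y_2|}\sum_{y\in Y_2}\sin^2(\pi\alpha(y))\Big)^N\le\exp(-\mu)\le1-\frac\mu2.$$
Since $2\pi^2<20$, the lemma follows.
\end{proof}

\section{\textbf{A Poincar\'e inequality for lamps that almost commute}}\label{SecPoincare}

\begin{defi}\label{Adm}
An \textbf{admissible pair} $(A,t)$ in a finite group $G$ consists of an element $t\in G$ and an abelian group $A$ of one of two kinds:
\begin{enumerate}
\item[(i)] $A$ is an abelian subgroup of $G$ normalized by $t$;
\item[(ii)] $A=C/Z(C)$, where $C$ is a $p$-subgroup of $G$ normalized by $t$, for some prime $p$, and $C/Z(C)$ is elementary abelian.
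\end{enumerate}
We regard $A$ as an $R$-module, with $x$ acting as conjugation by $t$. We say that $G$ \textbf{has $M$ independent lamps} if there are an admissible pair $(A,t)$ and $a\in A$ such that the $2^M$ elements
$$(u_0+u_1x+\dots+u_{M-1}x^{M-1})\,a,\qquad u_0,\dots,u_{M-1}\in\{0,1\},$$
are distinct.
\end{defi}

We keep the notation of Section \ref{SecCode}. In particular, $M=2L^2$.

\begin{prop}[Poincar\'e inequality]\label{Poincare}
There is a universal constant $\Lambda\ge1$ with the following property. Suppose that $G$ has $M$ independent lamps. Then there are a set $T\subset G$ with $|T|\le21$ and a random element $g\in G$ such that:
\begin{enumerate}
\item $g$ takes each value with probability at most $2^{-M}$;
\item for every unitary representation $\rho$ of $G$ and every vector $\xi$, the function $\psi(b)=\|\rho(b)\xi-\xi\|^2$ satisfies
$$\E\psi(g)\le160\max\{\psi(h):|h|_T\le\Lambda M^{13/14}\}.$$
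\end{enumerate}
\end{prop}

\begin{proof}
Take $(A,t)$ and $a$ as in Definition \ref{Adm}. For a pair of kind (i), put $C=A$. Choose $a_0\in C$ with image $a$ in $A$, and let $a_j=t^ja_0t^{-j}$. In each case below we define a map $w:R\to C$ such that
$$w(xf)=t\,w(f)\,t^{-1}\qquad\text{and}\qquad\text{the image of $w(f)$ in $A$ is }fa.$$
We then take
$$T=\{t^{K^i}:0\le i\le6\}\cup w(\mathcal F),$$
which has at most $7+14$ elements. If $|j|\le4M\le4K^7$, expansion in base $K$ gives $|t^j|_T\le10K$. So $|w(y)|_T\le21K$ for $y\in Y_4$.

Call an element \textbf{short} if it is a product of at most $2N$ elements $w(y)^{\pm1}$ with $y\in Y_4$. A short element has $T$-length at most
$$42NK\lesssim K^3\sqrt M\lesssim M^{13/14},$$
and this determines $\Lambda$.

The polynomial $U$ is the difference of two independent uniform polynomials of degree less than $M$ with coefficients in $\{0,1\}$. Conditioning on the second shows that $Ua$ takes each value with probability at most $2^{-M}$. This will give (1).

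For (2), we bound $\E\psi(g)$ by a linear combination of expectations of $\psi$ at random short elements, whose laws do not depend on $\rho$ or $\xi$. Such an inequality is homogeneous in $\xi$ and is preserved by orthogonal sums. So we may assume that $\rho$ is an irreducible representation of $C$ and that $\|\xi\|=1$.

\medskip\noindent\textbf{CASE A: the pair is of kind (i).}
Put $w(f)=fa$ and $g=w(U)$. The element $w(V)$ is short. Lemma \ref{Compare}, applied to $\varphi(f)=\langle\rho(w(f))\xi,\xi\rangle$, gives $\E\psi(g)\le20\,\E\psi(w(V))$.

\medskip\noindent\textbf{CASE B: the pair is of kind (ii) and $p$ is odd.}
The commutator $[b,c]=b^{-1}c^{-1}bc$ on $C$ is central and bimultiplicative, and square roots in $C$ are unique. Baer's addition \cite{Ba},
$$b+c=bc\,[b,c]^{-1/2},$$
makes $C$ an abelian group. Its integer multiples are the powers in $C$. It is preserved by automorphisms of $C$, it induces the given addition on $A$, and it satisfies $bcb=2b+c$.

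For $f=\sum_jf_jx^j$ put $w(f)=\sum_jf_ja_j$, using this addition. Let $g=w(4U)$. Since $|A|$ is odd, (1) holds. If $c_l=w(y_l)^{\epsilon_l}$, then
$$w(2V)=c_1c_2\cdots c_Nc_N\cdots c_2c_1,$$
so $w(2V)$ is short.

Write $\phi(c)=\langle\rho(c)\xi,\xi\rangle$. We claim that \textbf{$(\re\phi)^2$ is positive definite on $(C,+)$}. By Schur's lemma, $\rho([b,c]^{-1/2})$ is a scalar $\omega(b,c)$ of modulus one. The kernel
$$(b,c)\mapsto\langle\rho(c)\xi,\rho(b)\xi\rangle=\omega(b,c)\,\phi(c-b)$$
is positive semidefinite. Replacing $(b,c)$ by $(-b,-c)$ does not change $\omega(b,c)$, so the kernel $\omega(b,c)\overline{\phi(c-b)}$ is positive semidefinite as well. Hence so is their average $\omega(b,c)\re\phi(c-b)$. Multiply this average pointwise by its complex conjugate. The Schur product theorem proves the claim.

Thus Lemma \ref{Compare} applies to $\varphi(f)=(\re\phi(w(2f)))^2$. For every $c\in C$ we have
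$$1-(\re\phi(c))^2\le2(1-\re\phi(c))=\psi(c).$$
Factoring $\rho(c)^2-1=(\rho(c)+1)(\rho(c)-1)$ also gives
$$\psi(c^2)\le4\min_\pm\|\rho(c)\xi\pm\xi\|^2=8(1-|\re\phi(c)|)\le8\big(1-(\re\phi(c))^2\big).$$
Since $g=w(2U)^2$, we conclude that
$$\E\psi(g)\le8(1-\E\varphi(U))\le160(1-\E\varphi(V))\le160\,\E\psi(w(2V)).$$

\medskip\noindent\textbf{CASE C: the pair is of kind (ii) and $p=2$.}
Put $w(f)=\prod_ja_j^{f_j}$, multiplying in increasing order of $j$, and let $g=w(U)$. Define
$$h=w(y_1)^{\epsilon_1}\cdots w(y_N)^{\epsilon_N}.$$
Define $h'$ in the same way, but with the $y_l$ uniform in $Y_4$ instead of $Y_2$. Both elements are short. We prove that
\begin{equation}\label{Two}
\E\psi(g)\le20\,\E\psi(h)+4\,\E\psi(h').
\end{equation}
The commutator map of $C$ is central and bimultiplicative, and it factors through $A\times A$. As $A$ has exponent $2$, any two operators $\rho(w(f))$ and $\rho(w(f'))$ either commute or anticommute. The resulting sign is a character in each of $f$ and $f'$.

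\smallskip\noindent\textbf{CASE C1: the operators $\rho(a_j)$ with $|j|\le3M$ all commute.}
Then $f\mapsto\prod_{|j|\le3M}\rho(a_j)^{f_j}$ is a unitary representation of $(R,+)$. The polynomial $U$ and all members of $Y_2$ are supported in $[-3M,3M]$. So this representation sends $U$ to $\rho(g)$ and $V$ to $\rho(h)$, and \eqref{Two} follows from Lemma \ref{Compare}.

\smallskip\noindent\textbf{CASE C2: $\rho(a_j)$ and $\rho(a_{j'})$ anticommute for some $|j|,|j'|\le3M$.}
By Observation \ref{Checks}, for every $s\in\Sigma$ there are $y\in B_{j,s}$ and $y'\in B_{j',s}$ such that $X=\rho(w(y))$ and $X'=\rho(w(y'))$ anticommute. For every unit vector $\zeta$,
$$2=\|XX'\zeta-X'X\zeta\|\le2\|X\zeta-\zeta\|+2\|X'\zeta-\zeta\|,$$
and hence $\|X\zeta-\zeta\|^2+\|X'\zeta-\zeta\|^2\ge1/2$. All the chosen polynomials lie in $Y_4$, and each is chosen at most twice. Summing over $s$ gives
$$\sum_{y\in Y_4}\|\rho(w(y))\zeta-\zeta\|^2\ge\frac L4.$$
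Let $P=\E\rho(w(y)^\epsilon)$, where $y$ is uniform in $Y_4$ and $\epsilon$ is an independent lazy sign. This operator is positive semidefinite, and
$$\langle P\zeta,\zeta\rangle=1-\frac1{4|Y_4|}\sum_{y\in Y_4}\|\rho(w(y))\zeta-\zeta\|^2\le1-\frac{L}{16|Y_4|}.$$
Therefore $\|P^N\|\le\exp(-K^2/16)<1/2$, and $\E\psi(h')=2-2\langle P^N\xi,\xi\rangle\ge1$. Since $\psi\le4$, inequality \eqref{Two} holds.
\end{proof}

\begin{lemm}[Further generators do not remove the obstruction]\label{QS}
Let $G$ and $T$ be as in Proposition \ref{Poincare}, and let $S\supset T$ generate $G$. If $(G,d_S)$ has an $\eta$-quasisymmetric embedding $\Phi$ into Hilbert space, then
$$\eta\big(2\Lambda M^{-1/14}\log_2(2|S|+1)\big)\ge\frac1{18}.$$
\end{lemm}

\begin{proof}
We use the standard averaging argument (see \cite{ANV}). The group $G$ acts unitarily by right translations on Hilbert space valued functions on $G$. Taking $\xi=\Phi$, Proposition \ref{Poincare} applies to
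$$\psi(b)=\sum_{z\in G}\|\Phi(zb)-\Phi(z)\|^2.$$
Put
$$r_1=\Lambda M^{13/14},\qquad r_2=\frac{M}{2\log_2(2|S|+1)},\qquad\Psi=\max_{|h|_S\le r_1}\psi(h)>0.$$
A ball of radius $r_2$ has at most $(2|S|+1)^{r_2}=2^{M/2}$ elements. So $|g|_S>r_2$ with probability at least $1/2$. On this event, quasisymmetry gives $\Psi\le\eta(r_1/r_2)^2\psi(g)$. Hence
$$\frac\Psi2\le\eta(r_1/r_2)^2\,\E\psi(g)\le160\,\eta(r_1/r_2)^2\,\Psi.$$
The lemma follows because $320<18^2$.
\end{proof}

\section{\textbf{Groups with few lamps are virtually nilpotent}}\label{SecLamps}

The next proposition is in the spirit of Milnor's argument on growth \cite{Mi} and of Shalev's theorem on collapsing groups \cite{Sh}. Its hypothesis, however, concerns only subgroups of class at most two and the elements normalizing them.

\begin{prop}[Finding the lamps]\label{Structure}
For all $r,M$ there is $\kappa$ such that every finite group $G$ of rank at most $r$ either has $M$ independent lamps, or has a nilpotent subgroup of index and class at most $\kappa$.
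\end{prop}

We use the classification of finite simple groups, basic facts on groups of Lie type \cite[Chapters 2 and 3]{GLS}, and the following results.
\begin{enumerate}
\item[(F1)] \textbf{Thompson's critical subgroup} \cite[Theorem 5.3.11]{Go}. A finite $p$-group $P$ has a characteristic subgroup $C$ such that $C/Z(C)$ is elementary abelian and every nontrivial $p'$-automorphism of $P$ is nontrivial on $C$.
\item[(F2)] \textbf{The generalized Fitting subgroup} \cite[Section 31]{As}. For a finite group $Q$, let $O_p(Q)$ be its largest normal $p$-subgroup, let $F(Q)=\prod_pO_p(Q)$, and let $E(Q)$ be its layer. Then $E(Q)$ is a perfect normal subgroup, and its quotient by its center is a direct product of nonabelian simple groups. Every element centralizing $F(Q)E(Q)$ lies in $F(Q)$.
\item[(F3)] \textbf{The restricted Burnside problem} \cite{HH,Z1,Z2}. The order of a finite group is bounded in terms of its rank and exponent.
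\item[(F4)] \textbf{Right Engel subgroups} (Crosby and Traustason \cite{CT}; see also \cite{Tr}). For all $d,m$ there is $c$ with the following property. Let $P$ be a finite nilpotent group of rank at most $d$, and let $A$ be a normal subgroup. If $[a,t,\dots,t]=1$, with $m$ copies of $t$, for all $a\in A$ and $t\in P$, then $A$ lies in the term $Z_c(P)$ of the upper central series.
\end{enumerate}

\begin{proof}
Suppose that $G$ does not have $M$ independent lamps. In this proof, ``bounded'' means bounded in terms of $r$ and $M$.

\medskip\noindent\textbf{STEP 1: a polynomial identity.}
We find positive integers $e,m$, depending only on $M$, such that
\begin{equation}\label{Unip}
(t^e-1)^mA=0\qquad\text{for every admissible pair }(A,t).
\end{equation}
Let $\Pi$ be the product of all nonzero polynomials of degree less than $M$ with coefficients in $\{0,\pm1\}$. Every $a\in A$ is killed by one of the factors, so $\Pi(t)A=0$. The pairs $(A,t^j)$ are also admissible. Hence $A$ is killed by the ideal $I\subset R$ generated by all $\Pi(x^j)$ with $j\ge1$. This ideal depends only on $M$.

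Let $\mathfrak p\supset I$ be a prime ideal. In the domain $R/\mathfrak p$, all positive powers of the unit $x$ are roots of $\Pi$, whose leading coefficient is $\pm1$. So $x$ has order at most $\deg\Pi$ there. With $e=(\deg\Pi)!$, the element $x^e-1$ lies in every prime ideal containing $I$. Thus $(x^e-1)^m\in I$ for some $m$, which proves \eqref{Unip}.

\medskip\noindent\textbf{STEP 2: coprime actions have bounded exponent.}
We show that every section of $G$, that is, every quotient of a subgroup, has the following property for all primes $p$:
\begin{equation}\label{Cop}
\text{if a $p'$-element $t$ normalizes a $p$-subgroup $P$, then $t^e$ centralizes $P$.}
\end{equation}
First take $P$ and $t$ in $G$, and let $C\le P$ be given by (F1). By \eqref{Unip}, $t^e$ acts unipotently on the abelian $p$-groups $Z(C)$ and $C/Z(C)$. These actions therefore have $p$-power order, so they are trivial. An automorphism of $C$ which is trivial on both of these groups has $p$-power order. Hence $t^e$ centralizes $C$, and by (F1) it centralizes $P$.

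Now let $H/H_0$ be a section, and let a $p'$-element $tH_0$ normalize a $p$-subgroup $P_1/H_0$. Choose a Sylow $p$-subgroup $P$ of $P_1$, so that $P_1=PH_0$. By the Frattini argument, $tH_0$ contains an element normalizing $P$. The $p'$-part of that element also lies in $tH_0$. Applying \eqref{Cop} to it in $G$ proves \eqref{Cop} in the section.

\medskip\noindent\textbf{STEP 3: nonabelian simple sections have bounded order.}
Let $X$ be such a section, and fix a prime $\ell>\max\{e,3\}$. The group $Alt_{3\ell}$ contains $\z/3\wr\z/\ell$, so it violates \eqref{Cop} and is not a section of $X$. If $X$ is alternating, this bounds its degree.

Suppose that $X$ is of Lie type over a field with $q$ elements, of characteristic $p$. The Weyl group of its $BN$-pair is a section of $X$, and it contains $Alt_{3\ell}$ when the Lie rank is large. So the Lie rank is bounded. A Cartan subgroup of $X$ is a $p'$-group which normalizes a Sylow $p$-subgroup and acts faithfully on it. By \eqref{Cop}, its exponent divides $e$. It also contains an element of order at least $(q-1)/z$, where $z$ is the order of the center of the universal version of $X$. Since $z$ is bounded in terms of the Lie rank, $q$ is bounded.

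By the classification, $|X|\le b$ for some $b$ depending only on $e$.

\medskip\noindent\textbf{STEP 4: the Fitting subgroup has bounded index.}
Put $e_1=e\cdot b!$. Fix a prime $q$, let $Q=G/O_q(G)$, and let $t\in Q$ have $q$-power order. We show that $t^{e_1}=1$. Since $O_q(Q)=1$, the order of $F(Q)$ is prime to $q$. By \eqref{Cop}, $t^e$ centralizes $F(Q)$.

Let $E=E(Q)$, use bars for images in $Q/Z(E)$, and let $X$ be a simple factor of $\overline E$. Choose a prime $p\ne q$ dividing $|X|$ and a Sylow $p$-subgroup $P$ of $\overline E$. By the Frattini argument, the coset $\bar t\,\overline E$ contains an element $t'$ normalizing $P$. Passing to its $q$-part, we may assume that $t'$ has $q$-power order.

By \eqref{Cop}, $(t')^e$ centralizes $P\cap X\neq1$. It permutes the simple factors of $\overline E$, so it normalizes $X$. Hence $\bar t^{\,e}$ normalizes $X$ too. The order of $\operatorname{Aut}(X)$ divides $b!$, so $\bar t^{\,e_1}$ centralizes $X$. This holds for every factor $X$. An automorphism of a perfect group which is trivial modulo the center is trivial. Therefore $t^{e_1}$ centralizes $E$.

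By (F2), $t^{e_1}\in F(Q)$, and so $t^{e_1}=1$. As $q$ was arbitrary, $G/F(G)$ has exponent dividing $e_1$. By (F3) it has bounded order. By Schreier's bound, $F(G)$ has bounded rank.

\medskip\noindent\textbf{STEP 5: bounding the nilpotency class.}
Let $P=O_p(G)$. It is a direct factor of $F(G)$, so it has bounded rank. Let $A$ be a maximal abelian normal subgroup of $P$; then $C_P(A)=A$. Every pair $(A,t)$ with $t\in P$ is admissible. We find a subgroup $P_0$ of bounded index in $P$, containing $A$, such that
\begin{equation}\label{Engel}
(t-1)^{m+1}A=0\qquad\text{for all }t\in P_0.
\end{equation}
If $p\nmid e$, every element of $P$ is an $e$-th power, so \eqref{Unip} allows us to take $P_0=P$.

If $p\mid e$, let $P_0$ be the kernel of the action of $P$ on $A/e^{m+1}A$. Put $v=m!\,e^{m+1}$. Then $e^{m+1}$ divides $\binom vi$ for $1\le i<m$. By \eqref{Unip} and the binomial formula, $t^{ev}\in P_0$ for all $t\in P$. So $P/P_0$ has bounded order by (F3).

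For $t\in P_0$, consider the endomorphism $\nu=1+t+\dots+t^{e-1}$ of $A$. The difference $\nu^m-e^m$ is a multiple of $t-1$, and $(t-1)A\subset e^{m+1}A$. Thus
$$e^mA\subset\nu^mA+e^{m+1}A.$$
Iterating gives $e^mA\subset\nu^mA$, because a power of $e$ kills $A$. Therefore $(t-1)A\subset\nu^mA$, and
$$(t-1)^{m+1}A\subset(t-1)^m\nu^mA=(t^e-1)^mA=0.$$
This proves \eqref{Engel}.

The rank of $P_0$ is bounded, so (F4) gives $A\le Z_c(P_0)$ with $c$ bounded. The term $\gamma_c(P_0)$ of the lower central series centralizes $Z_c(P_0)$. Consequently $\gamma_c(P_0)\le C_P(A)=A\le Z_c(P_0)$, and $\gamma_{2c}(P_0)=1$.

The product of the groups $P_0$ over all primes is nilpotent of bounded class. Only the primes dividing $e$ contribute to its index in $F(G)$, so its index in $G$ is bounded.
\end{proof}

\section{\textbf{The virtually nilpotent case}}\label{SecNil}

\begin{lemm}[Doubling, and rigidity in $L_1$]\label{Nil}
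Let $\{G_n\}_n$ be uniformly virtually nilpotent, and let $S_n$ be bounded generating sets. Then the spaces $(G_n,d_{S_n})$ are uniformly doubling. If moreover $\sup_nc_1(G_n,d_{S_n})<\infty$, then $\{G_n\}_n$ is uniformly virtually abelian.
\end{lemm}

\begin{proof}
Let $\kappa$ bound the index and the class. Let $\mathbb F$ be the free group of rank $\sup_n|S_n|$, and let $W$ be the intersection of its subgroups of index at most $\kappa$. There are finitely many such subgroups, so
$$\Gamma=\mathbb F/\gamma_{\kappa+1}(W)$$
is finitely generated and virtually nilpotent. Mapping the free generators onto $S_n$ gives an epimorphism $\Gamma\to G_n$, which maps balls onto balls of the same radius. Call its kernel $H_n$. The word metric of $\Gamma$ is doubling, since the sizes of its balls are comparable to a fixed power of the radius \cite{Bas}. The same doubling constant works for every $G_n$.

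For the second assertion we pass to a limit group, as in the reduction in \cite[Section 7]{Kr}. Suppose that the assertion fails. Pass to a subsequence along which the least index of an abelian subgroup of $G_n$ tends to infinity. By compactness of $\{0,1\}^\Gamma$, we may also assume that $H_n$ converges pointwise to a normal subgroup $H$ of $\Gamma$.

Every finite subset of $\Gamma/H$ is isometric to a subset of $G_n$ for large $n$. By Ostrovskii's theorem \cite{Os}, a locally finite metric space embeds bi-Lipschitzly into a Banach space whenever its finite subsets do so with bounded distortion. Hence $\Gamma/H$ embeds bi-Lipschitzly into $L_1$.

A finite index subgroup of $\Gamma/H$ is torsion-free and nilpotent, so it is a cocompact lattice in a simply connected nilpotent Lie group. By \cite[Theorem 1.1]{EGLNN}, such a Lie group embeds quasi-isometrically into $L_1$ only if it is abelian. Thus $\Gamma/H$ is virtually abelian.

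Every subgroup of $\Gamma$ is finitely generated, so $H\subset H_n$ for all large $n$. These $G_n$ are then quotients of the single virtually abelian group $\Gamma/H$, a contradiction.
\end{proof}

\section{\textbf{Finishing the proofs of Theorems \ref{Main} and \ref{Converse}}}\label{SecFinish}

\begin{proof}[Proof of Theorem \ref{Converse}]
Lemma \ref{Nil} gives $(1)\Rightarrow(2)$. Assouad's theorem \cite{Ass} bounds $c_2(X,d^\theta)$ in terms of $\theta\in(0,1)$ and the doubling constant of $X$, which gives $(2)\Rightarrow(3)$. The implications $(3)\Rightarrow(4)\Rightarrow(5)$ are immediate.

Suppose that (1) fails. Let $M_n$ be the largest number of the form $2L^2$, with $L$ an odd prime, such that $G_n$ has $M_n$ independent lamps. Let $T_n$ be the corresponding set from Proposition \ref{Poincare}. If there is no such number, put $M_n=0$ and $T_n=\emptyset$. By Proposition \ref{Structure}, $\sup_nM_n=\infty$.

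Let $S_n\supset T_n$ be any bounded generating sets; these exist because the rank is bounded. If one modulus $\eta$ worked for all $n$, then Lemma \ref{QS} would give $\eta(s)\ge1/18$ for arbitrarily small $s>0$. This is impossible. So (5) fails, and the last assertion is proved as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} and Corollaries \ref{Tri} and \ref{Euclid}]
There are three cases.

\smallskip\noindent\textbf{CASE 1: the sequence is uniformly virtually abelian.}
Naor proved that $c_2(G,d_S)$ is bounded in terms of $|S|$ and the index of an abelian subgroup of the finite group $G$ \cite[Section 7]{Kr}. His proof uses the embeddings of flat tori from \cite{KN}. Since $c_1\le c_2$, the sequence is Always-$L_1$.

\smallskip\noindent\textbf{CASE 2: it is uniformly virtually nilpotent, but not uniformly virtually abelian.}
By Lemma \ref{Nil} it is Never-$L_1$, and we may take $T_n=\emptyset$.

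\smallskip\noindent\textbf{CASE 3: it is not uniformly virtually nilpotent.}
Take $T_n$ from Theorem \ref{Converse}. For all bounded generating sets $S_n\supset T_n$ we have $\sup_nc_2(G_n,\sqrt{d_{S_n}})=\infty$. By \eqref{Sch}, $\sup_nc_1(G_n,d_{S_n})=\infty$.

\smallskip
This proves Theorem \ref{Main} and Corollary \ref{Tri}. Case 1 also gives one direction of Corollary \ref{Euclid}. For the other, extend $T_n$ to a generating set of size exactly $r$ whenever $|G_n|\ge r$, and use $c_2\ge c_1$. The groups of order less than $r$ can be ignored, since their distortions are bounded.
\end{proof}

\section{\textbf{The distortion of the finite lamplighter groups}}\label{SecLamp}

Over $\mathbb F_2$, the explicit code of Section \ref{SecCode} can be replaced by a random quasi-cyclic code. The first moment argument below is a standard one in coding theory; compare \cite{ALW,BM}.

\begin{proof}[Proof of Proposition \ref{Lamp}]
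Write $G=A\rtimes\langle t\rangle$, where $A=\mathbb F_2[x]/(x^n-1)$ and $t$ acts as multiplication by $x$. Fix $\delta\in(0,1/2)$ with binary entropy $1/8$.

For a nonzero linear functional $\chi:A\to\mathbb F_2$, the words $(\chi(x^ja))_{j\in\z/n}$, with $a\in A$, form a cyclic code. Let $m\ge1$ be its dimension. A cyclic code of dimension $m$ is specified by a monic check polynomial of degree $m$, and $\chi$ is specified by the codeword with $a=1$. So at most $4^m$ functionals give dimension $m$.

Choose a word uniformly among the codewords of weight at most $\delta n$. By cyclic symmetry, each coordinate has mean at most $\delta$. Any $m$ consecutive coordinates determine the word, so its entropy is at most $m/8$. Thus there are at most $2^{m/8}$ such words. The word of a uniform $a\in A$ is uniform in the code, so it has weight at most $\delta n$ with probability at most $2^{-7m/8}$.

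Choose $a_1,\dots,a_4\in A$ independently and uniformly. Since
$$\sum_{m\ge1}4^m\,2^{-7m/2}<1,$$
there is a choice for which every nonzero $\chi$ is nonzero on at least $\delta n$ of the $4n$ elements $x^ja_i$, counted with multiplicity. In particular, these elements span $A$.

Let $a,b$ be uniform in $A$ and let $y$ be uniform among these $4n$ elements, all independent. Every $\Phi:A\to L_1$ satisfies
\begin{equation}\label{Gap}
\E\|\Phi(a)-\Phi(b)\|_1\le\frac2\delta\,\E\|\Phi(a+y)-\Phi(a)\|_1.
\end{equation}
Indeed, it suffices to prove this for squared Hilbert distances, and then, by Fourier expansion, for the characters $(-1)^\chi$. For $\chi\ne0$ the expectation on the left is $2$, and the one on the right is at least $\delta$.

Finally, put $K=\lceil n^{1/k}\rceil$ and
$$S=\{a_1,\dots,a_4\}\cup\{t^{K^i}:0\le i<k\}.$$
This set generates $G$, and $|y|_S\lesssim kn^{1/k}$. Since $|A|=2^n$, counting gives $\E d_S(a,b)\gtrsim_kn$. Substituting these two estimates into \eqref{Gap} yields $c_1(G,d_S)\gtrsim_kn^{1-1/k}$.
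\end{proof}

\end{document}
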